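\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{hyperref}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Par}{\mathcal{P}}
\newcommand{\NU}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Phase Diagrams of Potts Antiferromagnets]{Phase Diagrams of Potts Antiferromagnets on Planar Bipartite Graphs are Arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets of parameters can be the non-uniqueness set of the antiferromagnetic Potts model with at least three colors on a graph of bounded degree, and we show that all of them occur on planar bipartite graphs. This settles the monotonicity problem for bipartite graphs in the negative: even on periodic planar lattices, the phase transition is monotone neither in the temperature nor in the number of colors. The main step is to separate disjoint closed sets of parameters by the effective interactions of two-terminal planar bipartite graphs of bounded degree.
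\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a countable, locally finite graph, let $q \geq 2$ be an integer, and let $w \in [0,1]$. Given a finite set $\Lambda \subseteq V(G)$ and a $q$-coloring of the remaining vertices, the \emph{antiferromagnetic Potts model} chooses an extension $\sigma$ to $\Lambda$ with probability proportional to
\[
w^{\,|\{ab \in E(G) \,\colon\, \{a,b\} \cap \Lambda \neq \emptyset, \ \sigma(a)=\sigma(b)\}|}.
\]
Here $w=1$ is infinite temperature. At $w=0$, which is zero temperature, the extension is a uniformly random proper coloring. A \emph{Gibbs measure} is a probability measure on $q$-colorings of $G$ with these conditional distributions, supported on proper colorings when $w=0$; see \cite{Georgii}. We write $\Par=\{3,4,5,\ldots\} \times [0,1]$ and study the \emph{non-uniqueness set}
\[
\NU(G):=\{(q,w) \in \Par \colon G \text{ has more than one Gibbs measure at } (q,w)\}.
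\]

The first question about a phase transition is whether it is monotone. For the ferromagnetic Potts model it is, on every graph: uniqueness persists when the temperature or the number of colors is increased \cite{ACCN}. This is what gives meaning to the phrase ``the critical temperature''. For antiferromagnets, odd cycles create competing interactions, and it has long been known that competition can make order disappear on cooling \cite{VLO}. The monotonicity problem therefore belongs to bipartite graphs, where all edges can be satisfied at once. Does uniqueness on a bipartite graph persist when $w$ increases, or when $q$ increases?

There are good reasons to expect that it does. For $q=2$, exchanging the two colors on one side of the bipartition turns the model into a ferromagnet. For every $q$, Ferreira and Sokal proved an analogue of the first Griffiths inequality on bipartite graphs \cite{FerreiraSokal}. On regular trees there is a single threshold in $q$ at zero temperature \cite{Jonasson}, and a single threshold in $w$ when the degree is large \cite{BdBBR}. A general theorem would be valuable on $\Z^d$. There, uniqueness is known for large $q$ \cite{SalasSokal} and long-range order is known in high dimensions \cite{FeldheimSpinka,PeledSpinka}, but these results do not produce a single transition between the two regimes. The same is true of the planar bipartite lattices on which order has been established \cite{Huang,KSS}.

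The closest result that we know of concerns other models. Brightwell, H\"aggstr\"om and Winkler constructed graphs on which the phase transitions of the hard-core and Widom--Rowlinson models are not monotone in the activity \cite{BHW}. We show that monotonicity fails for bipartite Potts antiferromagnets in both parameters, and we do so by identifying all possible non-uniqueness sets. For an integer $Q \geq 3$, put
\[
K_Q:=\{(q,w) \in \Par \colon q \leq Q, \ w \leq 1-1/Q\}.
\]
We give $\Par$ the metric it inherits from the plane, and recall that an $F_\sigma$ set is a countable union of closed sets.

\begin{theorem}\label{thm:main}
For a set $N \subseteq \Par$, the following are equivalent:
\begin{enumerate}
\item $N=\NU(G)$ for some graph $G$ of bounded degree,
\item $N=\NU(G)$ for some connected planar bipartite graph $G$ of bounded degree,
\item $N$ is an $F_\sigma$ set contained in $K_Q$ for some $Q$.
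\end{enumerate}
The equivalence also holds with ``locally finite'' in place of ``of bounded degree'', and with $\{(q,w) \in \Par \colon w<1\}$ in place of $K_Q$.
\end{theorem}

If we leave a gap between the two prescribed regions, the graph can be a periodic lattice.

\begin{theorem}\label{thm:periodic}
For every $Q \geq 3$ there is a $\Delta$ with the following property. If $A \subseteq K_Q$ and $B \subseteq \Par$ are disjoint closed sets, then some doubly periodic planar bipartite graph $G$ of maximum degree at most $\Delta$ satisfies $A \subseteq \NU(G)$ and $B \cap \NU(G)=\emptyset$.
\end{theorem}

Thus, for every finite set $S \subset \{3,4,\ldots\}$, there is such a lattice whose proper $q$-colorings, $q \geq 3$, have several Gibbs measures exactly when $q \in S$. Also, for each $q \geq 3$, lattices with one fixed degree bound can pass between order and disorder arbitrarily many times as they are cooled. The theorems do not decide monotonicity on $\Z^d$ itself, but they show that it cannot be deduced from a principle valid for all bipartite lattices.

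Section~\ref{sec:prelim} collects what we need about two-terminal graphs and their effective interactions. It also introduces the \emph{inverter}, a bipartite construction that turns strong interactions into weak ones and weak ones into strong ones. Both theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:future} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
All of our graphs are assembled from the following pieces.

\begin{definition}
A \emph{gadget} is a finite connected simple bipartite graph $H$ with two distinct \emph{terminals} $u,v$ on the same side of the bipartition, such that $H+uv$ is planar.
\end{definition}

Fix $x=(q,w) \in \Par$, and give a coloring of $H$ the weight $w^j$, where $j$ is its number of monochromatic edges and $0^0=1$. Let $Z_H^{=}(x)$ be the total weight of the colorings with $\sigma(u)=\sigma(v)=1$, and let $Z_H^{\neq}(x)$ be that of the colorings with $\sigma(u)=1$ and $\sigma(v)=2$. Both are positive, since we can give color $3$ to the side not containing the terminals and color $1$ to all other nonterminal vertices. We may therefore define continuous functions on $\Par$ by
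\[
R_H:=\frac{Z_H^{=}}{Z_H^{\neq}}, \qquad t_H:=\frac{R_H-1}{R_H+q-1}, \qquad \text{so that} \qquad R_H=1+\frac{q\,t_H}{1-t_H}.
\]
We call $R_H$ the \emph{effective interaction} and $t_H$ the \emph{transmissivity} of $H$.The series composition $H \circ H'$ and the parallel composition $H \parallel H'$ of two gadgets are gadgets. We write $H^{\circ n}$ and $H^{\parallel n}$ for the compositions of $n$ copies of $H$. The first fact below is the inequality of Ferreira and Sokal \cite{FerreiraSokal}, and the second is standard \cite{Sokal}.

\begin{proposition}\label{prop:basic}
For all gadgets $H,H'$, the following hold on $\Par$:
\begin{enumerate}
\item $R_H \geq 1$, and so $0 \leq t_H<1$,
\item $t_{H \circ H'}=t_Ht_{H'}$ and $R_{H \parallel H'}=R_HR_{H'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) we may assume $w>0$, by continuity. Fix the set $U \supseteq \{u,v\}$ of vertices colored $1$ or $2$, and fix the colors outside $U$. Exchanging $1$ and $2$ on one side of the bipartition leaves a ferromagnetic Ising model on $U$. By the first Griffiths inequality, $u$ and $v$ are at least as likely to agree as to disagree. Now sum over the choices that were fixed.

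For (2), the weight of $H$ as a function of its terminal colors $c,c'$ is proportional to
\begin{equation}\label{eq:kernel}
t_H\,\delta_{cc'}+\frac{1-t_H}{q}.
\end{equation}
Series composition multiplies these matrices, and parallel composition multiplies them entrywise.
\end{proof}

The smallest gadget is the path $P$ with two edges, for which
\begin{equation}\label{eq:path}
R_P=1+\frac{(1-w)^2}{q-2+2w}, \qquad t_P=\left(\frac{1-w}{q-1+w}\right)^2.
\end{equation}
Both functions are strictly decreasing in $w$. We write $\Theta_m:=P^{\parallel m}$ for the complete bipartite graph with parts of sizes $2$ and $m$. By \eqref{eq:path}, $t_{\Theta_m} \to 1$ uniformly on each $K_Q$ as $m \to \infty$; this is the effect used in \cite{Huang} to produce order at large $q$. Series and parallel compositions of copies of $P$ are always monotone in $w$, so we need one more operation.

\begin{definition}
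Let $b_1,\ldots,b_m$ be the nonterminal vertices of $\Theta_m$. For a gadget $H$, the \emph{inverter} $I_m(H)$ is obtained from $\Theta_m$ by adding, for each $1 \leq i<m$, a new copy of $H$ with terminals $b_i$ and $b_{i+1}$. Its terminals are those of $\Theta_m$.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.7pt},
box/.style={draw,rounded corners,fill=white,inner sep=4pt}]
\node[dot,label=above:$u$] (u) at (4.5,2.3) {};
\node[dot,label=below:$v$] (v) at (4.5,-2.3) {};
\node[dot,label=left:$b_1$] (b1) at (0,0) {};
\node[dot,label=above left:$b_2$] (b2) at (3,0) {};
\node[dot,label=above right:$b_3$] (b3) at (6,0) {};
\node[dot,label=right:$b_4$] (b4) at (9,0) {};
\foreach \i in {1,2,3,4} {\draw (u) -- (b\i) -- (v);}
\draw[double] (b1) -- node[box] {$H$} (b2);
\draw[double] (b2) -- node[box] {$H$} (b3);
\draw[double] (b3) -- node[box] {$H$} (b4);
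\end{tikzpicture}
\caption{The inverter $I_4(H)$. Single lines are edges, and each double line is a copy of $H$. When $H$ is weak, the vertices $b_i$ act separately and their effects on $u,v$ multiply. When $H$ is strong, they take a common color and act as one vertex.}\label{fig:inverter}
\end{figure}

Figure~\ref{fig:inverter} shows that $I_m(H)$ is again a gadget. The next proposition explains its name.

\begin{proposition}\label{prop:inverter}
There is a continuous function $F_m$ on $\Par \times [0,1]$ such that $t_{I_m(H)}(x)=F_m(x,t_H(x))$ for every gadget $H$. It satisfies
\[
F_m(x,0)=t_{\Theta_m}(x), \qquad F_m(x,1)=\left(\frac{1-w^m}{q-1+w^m}\right)^2 \leq \frac14.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:kernel}, the weight of $I_m(H)$ with terminal colors $c,c'$ is proportional to
\[
\sum_{c_1,\ldots,c_m=1}^{q} \ \prod_{i=1}^{m} w^{\delta_{cc_i}+\delta_{c'c_i}} \prod_{i=1}^{m-1}\left(t\,\delta_{c_ic_{i+1}}+\frac{1-t}{q}\right), \qquad t=t_H(x).
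\]
This is a polynomial in $w$ and $t$. It is positive on $[0,1]^2$, because $q \geq 3$ allows all the $c_i$ to equal one color other than $c,c'$. This gives the function $F_m$. At $t=0$ the second product is constant, so we recover $\Theta_m$. At $t=1$ only the terms with $c_1=\cdots=c_m$ survive, so we recover $P$ with $w^m$ in place of $w$.
\end{proof}

Given a connected locally finite graph $L$ and a gadget $H_e$ for each edge $e$, let $L[H_e]$ be the graph obtained by replacing every edge by its gadget. It is connected, bipartite and locally finite, and it is planar if $L$ is. Its Gibbs measures are controlled by the classical comparison of ferromagnets with independent percolation \cite{ACCN,EdwardsSokal}. We include a proof that covers $w=0$.

\begin{proposition}\label{prop:percolation}
Let $G=L[H_e]$ and $x \in \Par$. Put $p_e=1-1/R_{H_e}(x)$ and $t_e=t_{H_e}(x)$.
\begin{enumerate}
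\item If bond percolation on $L$ with probabilities $p_e$ almost surely has no infinite cluster, then $x \notin \NU(G)$.
\item If bond percolation on $L$ with probabilities $t_e$ has an infinite cluster with positive probability, then $x \in \NU(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For finite $\Lambda \subseteq V(L)$, let $\widehat{\Lambda}$ consist of $\Lambda$ and the nonterminal vertices of all gadgets meeting $\Lambda$. These sets exhaust $V(G)$, and their outside neighbors lie in $V(L)$. Given a boundary coloring, the model on $\widehat{\Lambda}$ is sampled in two stages. First we color $\Lambda$, giving each monochromatic edge $e$ of $L$ the weight $R_{H_e}(x)$. Then we fill in the gadgets independently, given their terminal colors.

In the first stage, declare each monochromatic edge $e$ meeting $\Lambda$ open with probability $p_e$, independently. The set $\omega$ of open edges then has probability proportional to
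\[
f(\omega)\prod_{e \in \omega}p_e\prod_{e \notin \omega}(1-p_e).
\]
Here $f(\omega)=0$ if $\omega$ connects boundary vertices of different colors, and otherwise $f(\omega)=q^{k}$, where $k$ is the number of clusters contained in $\Lambda$. Given $\omega$, these $k$ clusters have independent uniform colors.

Opening an edge never increases $f$. So, given the states of any other edges, $e$ is open with probability at most $p_e$. Consider two boundary colorings, and take independent uniform variables $U_e \in [0,1]$. Explore, one incident edge at a time, the set $C$ of vertices joined to $V(L) \setminus \Lambda$ by edges with $U_e \leq p_e$. For each boundary coloring, open the current edge if $U_e$ is at most its conditional probability of being open. When the exploration ends, all edges leaving $C$ are closed in both configurations. The colors on $\Lambda \setminus C$ therefore have the same conditional law in both, and we choose them to be equal. Under the hypothesis of (1), the probability that $C$ meets a fixed finite set tends to $0$ as $\Lambda$ increases to $V(L)$. On $\widehat{\Lambda}$, every Gibbs measure is a mixture over boundary colorings, so (1) follows.

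For (2), give the whole boundary color $1$. Opening an edge now divides $f$ by at most $q$, so each edge is open with conditional probability at least $p_e/(p_e+q(1-p_e))=t_e$. Choose a vertex $o$ that lies in an infinite cluster of the $t_e$-percolation with probability $\theta>0$. For every $\Lambda \ni o$, the probability that $o$ has color $1$ is at least $1/q+(1-1/q)\theta$. A subsequential limit is a Gibbs measure with the same property, and permuting the colors produces a different one.
\end{proof}

Our last preliminary is the amplification principle of Moore and Shannon \cite{MooreShannon}, in a form that is uniform over the parameters.

\begin{lemma}\label{lem:amplify}
Let $Q \geq 3$, $0<a<b<1$ and $\eta>0$. There are positive integers $\ell,M$ such that for every gadget $H$ and every $x=(q,w) \in \Par$ with $q \leq Q$, the gadget $H'=(H^{\circ \ell})^{\parallel M}$ satisfies
\[
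t_H(x) \leq a \implies t_{H'}(x) \leq \eta, \qquad\quad t_H(x) \geq b \implies t_{H'}(x) \geq 1-\eta.
\]
\end{lemma}
\begin{proof}
Fix $c \in (a,b)$. Take $\ell$ large enough that $a^\ell \leq 1/2$, and put $M=\lceil c^{-\ell} \rceil \leq 2c^{-\ell}$. By Proposition~\ref{prop:basic}, in the two cases we have, respectively,
\[
R_{H'}(x) \leq (1+2Qa^\ell)^M \leq \exp\big(4Q(a/c)^\ell\big), \qquad R_{H'}(x) \geq (1+b^\ell)^M \geq (b/c)^\ell.
\]
The first bound tends to $1$ and the second to $\infty$ as $\ell \to \infty$. Since $t_{H'} \leq R_{H'}-1$ and $1-t_{H'} \leq Q/R_{H'}$, any sufficiently large $\ell$ works.
\end{proof}

\section{Main Results}\label{sec:main}

Both theorems rest on the existence of gadgets that are strong on one prescribed set and weak on another. The degree bound must not deteriorate as the two sets approach each other.

\begin{proposition}\label{prop:separate}
For every $Q \geq 3$ there is a $\Delta_Q$ with the following property. If $A \subseteq K_Q$ and $B \subseteq \Par$ are disjoint closed sets, then some gadget $H$ of maximum degree at most $\Delta_Q$ has $t_H \geq 3/4$ on $A$ and $R_H \leq 3/2$ on $B$.
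\end{proposition}

Before the proof, we illustrate the mechanism with a lattice whose proper $3$-colorings are disordered but whose proper $4$-colorings are ordered. Let $w=0$. In $I_m(H)$ the vertices $b_i$ have $q-1$ available colors if the terminals agree, and $q-2$ otherwise. Coloring $b_1,\ldots,b_m$ in order gives
\[
R_{I_m(H)}=\frac{q-1}{q-2}\left(1+\frac{1}{R_H+q-3}\right)^{m-1}.
\]
The gadget $\Theta_{10}$ has effective interaction $1024$ at $q=3$, but only $(3/2)^{10}<58$ at $q=4$. So $X=I_{401}(\Theta_{10})$ satisfies
\[
R_X(3,0)=2\left(1+\tfrac{1}{1024}\right)^{400}<3, \qquad R_X(4,0)>\tfrac32\left(1+\tfrac{1}{59}\right)^{400}>96.
\]
Hence $t_X(3,0)<2/5$ and $t_X(4,0)>95/99$. Replace every edge of $\Z^2$ by $X \circ X$. In the notation of Proposition~\ref{prop:percolation}, at $q=3$ we have $t_e<4/25$ and so $p_e<4/11$, while at $q=4$ we have $t_e>9/10$. The critical probability of $\Z^2$ is $1/2$ \cite{Kesten}, so this lattice has one Gibbs measure for three colors and several for four.

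In general we treat a gadget as a Boolean function of the parameters, true where it is strong and false where it is weak. Series composition acts as conjunction and the inverter acts as negation. As in von Neumann's work on unreliable components \cite{vonNeumann}, the signal is restored after each gate. It then suffices to distinguish two points at a time.

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
We first reduce to a compact set of parameters and fix the restoring operation. Next we separate any two points, with a uniform degree bound. Finally we pass from points to closed sets. Every constant chosen along the way depends only on $Q$.

Choose $W=\Theta_{m_0}$ with $t_W \geq 7/8$ on $K_Q$. By \eqref{eq:path}, there is a $Q' \geq Q$ such that $R_W \leq 3/2$ outside $K:=K_{Q'}$. Choose $m$ with $F_m(x,0) \geq 3/4$ for all $x \in K$. By Proposition~\ref{prop:inverter} and uniform continuity, there is an $\varepsilon$ with $0<\varepsilon \leq 1/(4Q')$ such that for $x \in K$,
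\begin{equation}\label{eq:not}
F_m(x,t) \geq \tfrac23 \quad \text{if } t \leq \varepsilon, \qquad\quad F_m(x,t) \leq \tfrac13 \quad \text{if } t \geq 1-\varepsilon.
\end{equation}
Call a gadget $H$ \emph{strong} at $x \in K$ if $t_H(x)>1-\varepsilon$, and \emph{weak} at $x$ if $t_H(x)<\varepsilon$. Both are open conditions on $x$.

It is enough to find a gadget $H$, of degree bounded in terms of $Q$, that is strong on $A$ and weak on $B \cap K$. Indeed, $W \circ H$ then has transmissivity at least $\frac78(1-\varepsilon) \geq \frac34$ on $A$. Moreover $R_{W \circ H} \leq \min\{R_W,R_H\}$, where $R_W \leq 3/2$ on $B \setminus K$ and $R_H \leq 1+2Q'\varepsilon \leq 3/2$ on $B \cap K$.

Choose $D \geq 2$ so that $E=\Theta_D$ has $t_E \geq 1-\varepsilon/4$ on $K$. Let $\ell,M$ be given by Lemma~\ref{lem:amplify} for $Q'$, $a=1/3$, $b=2/3$ and $\eta=\varepsilon/4$. For a gadget $H$, define
\[
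H^*:=E \circ (H^{\circ \ell})^{\parallel M} \circ E.
\]
The terminals of $H^*$ have degree $D$, whatever $H$ is. Since $(1-\varepsilon/4)^3>1-\varepsilon$, for $x \in K$ we have
\begin{equation}\label{eq:restore}
t_H(x) \leq \tfrac13 \implies H^* \text{ is weak at } x, \qquad t_H(x) \geq \tfrac23 \implies H^* \text{ is strong at } x.
\end{equation}

We turn to pairs of points. We claim that there is a $d$, depending only on $Q$, such that for any distinct $x,y \in K$, some gadget of maximum degree at most $d$ has transmissivity at least $2/3$ at one of them and at most $1/3$ at the other.

Suppose first that $x$ and $y$ have different numbers of colors. By Proposition~\ref{prop:inverter}, $F_n(\,\cdot\,,1) \to (q-1)^{-2}$ uniformly on $K$ as $n \to \infty$. For fixed $n$, the transmissivity of $I_n(\Theta_{n'})$ tends to $F_n(\,\cdot\,,1)$ uniformly on $K$ as $n' \to \infty$. Thus $(q-1)^{-2}$ is a uniform limit of transmissivities on $K$, and it is strictly decreasing in $q$. For each $3 \leq r<Q'$, applying Lemma~\ref{lem:amplify} to a close enough approximation gives a gadget whose transmissivity on $K$ is at least $2/3$ when $q \leq r$ and at most $1/3$ when $q>r$. These finitely many gadgets handle all pairs of the first kind.

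Suppose now that $x=(q,w)$ and $y=(q,w')$ with $w<w'$. The two points may be arbitrarily close, so a direct use of Lemma~\ref{lem:amplify} would need unbounded degree. Instead we enlarge the gap in many steps, each of bounded degree. (Iterated constructions are used to similar effect in \cite{BGGS}.) Put
\[
\varphi(t)=\log\left(1+\frac{qt}{1-t}\right), \qquad J_H=\log R_H=\varphi(t_H).
\]
Since $t\varphi'(t)/\varphi(t) \to 1$ as $t \to 0$, there is a $t_0 \in (0,1)$ such that for all $q \leq Q'$,
\begin{equation}\label{eq:elastic}
(t/s)^{6/7} \leq \frac{\varphi(t)}{\varphi(s)} \leq (t/s)^{8/7} \qquad \text{whenever } 0<s \leq t \leq t_0.
\end{equation}
Choose an integer $k \geq 2$, and then a real number $\tau>0$, such that for all $q \leq Q'$,
\begin{equation}\label{eq:ktau}
k\varphi(t_0) \geq \varphi(2/3), \qquad 2k\tau \leq \varphi(1/3).
\end{equation}
Since $t_P \leq 1/4$, we can also fix $j$ so that $X_0=P^{\circ j}$ has $0<J_{X_0} \leq 2\tau$ on $K$. For $i \geq 0$, define
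\[
n_i=\left\lceil \frac{\tau}{J_{X_i}(y)} \right\rceil, \qquad Y_i=X_i^{\parallel n_i}, \qquad X_{i+1}=E \circ Y_i \circ Y_i \circ E.
\]
If $0<J_{X_i}(y) \leq 2\tau$, then the choice of $n_i$ gives
\begin{equation}\label{eq:window}
\tau \leq J_{Y_i}(y) \leq 2\tau.
\end{equation}
In turn $0<J_{X_{i+1}}(y) \leq J_{Y_i}(y) \leq 2\tau$, so \eqref{eq:window} holds for every $i$.

The numbers $J_{X_i}(y)$ have a positive lower bound depending only on $Q$. For $i=0$ this follows from compactness of $K$, and for $i \geq 1$ it follows from $t_{X_i}(y) \geq (1-\varepsilon/4)^2\varphi^{-1}(\tau)^2$. So $n_i \leq \bar{n}$ for some $\bar{n}$ depending only on $Q$. The terminals of $X_i$ have degree at most $D$, and hence those of $Y_i$ have degree at most $\bar{n}D$. By induction, every $Y_i$ has maximum degree at most $2\bar{n}D$.

Now consider the ratios
\[
\rho_i=\frac{J_{Y_i}(x)}{J_{Y_i}(y)}=\frac{J_{X_i}(x)}{J_{X_i}(y)}.
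\]
By \eqref{eq:path}, we have $\rho_0>1$ and $t_E(x) \geq t_E(y)$. If $\rho_i>1$ and $t_{Y_i}(x) \leq t_0$, then two applications of \eqref{eq:elastic} give
\[
\rho_{i+1} \geq \left(\frac{t_{X_{i+1}}(x)}{t_{X_{i+1}}(y)}\right)^{6/7} \geq \left(\frac{t_{Y_i}(x)}{t_{Y_i}(y)}\right)^{12/7} \geq \rho_i^{3/2}.
\]
If $t_{Y_i}(x) \leq t_0$ held for all $i$, we would get $\rho_i \to \infty$, although $\rho_i \leq \varphi(t_0)/\tau$ by \eqref{eq:window}. So $t_{Y_i}(x)>t_0$ for some $i$. By \eqref{eq:ktau} and \eqref{eq:window}, the gadget $Y_i^{\parallel k}$ then has transmissivity at least $2/3$ at $x$ and at most $1/3$ at $y$. Its maximum degree is at most $k\bar{n}D$, and the claim is proved.

It remains to pass to closed sets. Put $d'=\max\{d,m,2D+2\}$ and $\Delta'=2Md'+D$. Let $\mathcal{G}$ be the class of gadgets of maximum degree at most $\Delta'$ whose terminals have degree at most $D$. If $H$ has maximum degree at most $\Delta'$ and terminal degrees at most $d'$, then $H^* \in \mathcal{G}$, because every vertex at which pieces are glued has degree at most $\max\{2d',Md'+D\}$. It follows that $\mathcal{G}$ is closed under the operations
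\[
H \wedge H':=(H \circ H')^*, \qquad \neg H:=I_m(H)^*.
\]
By \eqref{eq:restore} and the inequality $(1-\varepsilon)^2 \geq 2/3$, the gadget $H \wedge H'$ is strong wherever both $H$ and $H'$ are strong, and weak wherever either is weak. By \eqref{eq:not} and \eqref{eq:restore}, the gadget $\neg H$ is strong wherever $H$ is weak, and weak wherever $H$ is strong.

If $A$ is empty we take $\neg E$, and if $B \cap K$ is empty we take $E$. Otherwise fix $x \in A$. For each $y \in B \cap K$, apply $*$ to the gadget given by the claim, and then apply $\neg$ if necessary. This yields a member of $\mathcal{G}$ that is strong at $x$ and weak in a neighborhood of $y$. Finitely many of these neighborhoods cover $B \cap K$. Combining the corresponding gadgets with $\wedge$ gives $H_x \in \mathcal{G}$ that is weak on all of $B \cap K$ and strong in a neighborhood of $x$. Choose $x_1,\ldots,x_s$ whose neighborhoods cover $A$. With any bracketing, the gadget
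\[
\neg\big(\neg H_{x_1} \wedge \cdots \wedge \neg H_{x_s}\big) \in \mathcal{G}
\]
is strong on $A$ and weak on $B \cap K$. This proves the proposition with $\Delta_Q=\Delta'+m_0$.
\end{proof}

The periodic case is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Replace every edge of $\Z^2$ by the gadget of Proposition~\ref{prop:separate}, oriented in the positive coordinate direction. The resulting graph $G$ is doubly periodic, planar and bipartite, and has maximum degree at most $4\Delta_Q$. On $A$ we have $t_e \geq 3/4$, and on $B$ we have $p_e \leq 1/3$. Since the critical probability of $\Z^2$ is $1/2$, Proposition~\ref{prop:percolation} gives $A \subseteq \NU(G)$ and $B \cap \NU(G)=\emptyset$.
\end{proof}

To realize a set exactly, we let the gap between $A$ and $B$ shrink as we move out along a tree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (2) implies (1). To see that (1) implies (3), fix $q$ and finite sets $\Lambda_1 \subseteq \Lambda_2 \subseteq \cdots$ exhausting $V(G)$. For $w>0$ and $n \geq k$, let $\delta_{k,n}(w)$ be the largest total variation distance between the marginals on $\Lambda_k$ of the models on $\Lambda_n$ with two boundary colorings. This is a maximum of finitely many continuous functions of $w$, and it is nonincreasing in $n$. Gibbs measures are mixtures of finite-volume measures, and limits of finite-volume measures are Gibbs measures. So uniqueness holds exactly when $\lim_{n} \delta_{k,n}(w)=0$ for every $k$. The set of $w>0$ at which it fails is therefore
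\[
\bigcup_{j,k \geq 1} \ \bigcap_{n \geq k} \{w \in (0,1] \colon \delta_{k,n}(w) \geq 1/j\},
\]
which is an $F_\sigma$ set. Only countably many points of $\Par$ have $w=0$, so $\NU(G)$ is an $F_\sigma$ set. It contains no point with $w=1$, where the colors are independent.

Suppose moreover that $G$ has maximum degree at most $\Delta$, where $\Delta \geq 1$. The Gibbs measure is unique for all $w \in [0,1]$ when $q>2\Delta$ \cite{SalasSokal}. For $w>0$, changing the color of one neighbor of a vertex multiplies each of its conditional probabilities by at least $w^2$. This changes its conditional law by at most $1-w^2$ in total variation, so Dobrushin's criterion \cite[Chapter 8]{Georgii} gives uniqueness when $\Delta(1-w^2)<1$. Together these show that $\NU(G) \subseteq K_{2\Delta+1}$.

Finally we show that (3) implies (2). In both versions of the theorem we can write $N=\bigcup_{i \geq 1}A_i$, where each $A_i$ is a closed, possibly empty, subset of some $K_{Q_i}$. In the bounded degree version we take $Q_i=Q$ for all $i$. Let $B_{i,n}$ be the set of points of $\Par$ at distance at least $1/n$ from every point of $A_i$. Let $H_{i,n}$ be the gadget that Proposition~\ref{prop:separate} provides for $A_i$ and $B_{i,n}$.

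Form a tree $L$ from a ray $r_1r_2r_3\cdots$ by attaching an infinite binary tree $T_i$ with root $r_i$, for each $i$. Replace every edge of the ray by $P$, and replace every edge between levels $n-1$ and $n$ of $T_i$ by $H_{i,n}$. The resulting graph $G$ is connected, planar, bipartite and locally finite. If all $Q_i$ equal $Q$, its maximum degree is at most $4\Delta_Q$.

If $x \in A_i$, then $t_e \geq 3/4$ on all of $T_i$. The binary tree has critical probability $1/2$, so $x \in \NU(G)$ by Proposition~\ref{prop:percolation}. Now let $x \notin N$. Each $A_i$ is closed, so $x \in B_{i,n}$ for all sufficiently large $n$. Thus $p_e \leq 1/3$ on all but finitely many edges of each $T_i$, while $p_e \leq 1/2$ on the ray by \eqref{eq:path}. An infinite path in $L$ eventually stays in the ray or in a single $T_i$. Hence percolation with probabilities $p_e$ almost surely has no infinite cluster, and $x \notin \NU(G)$ by Proposition~\ref{prop:percolation}. We conclude that $\NU(G)=N$.
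\end{proof}

The inverter shows where the third color is needed. When $H$ is strong and $m$ is large, the transmissivity of $I_m(H)$ is close to $(q-1)^{-2}$. This is at most $1/4$ for $q \geq 3$, but it equals $1$ for $q=2$, where the model is a ferromagnet in disguise and no inversion is possible. So the restriction to $q \geq 3$ cannot be removed from either theorem.

\section{Future Directions}\label{sec:future}

The degree bound in Proposition~\ref{prop:separate} depends only on $Q$, but we have made no attempt to keep it small. It would be interesting to know how close to the uniqueness threshold of the $\Delta$-regular tree a bipartite graph of maximum degree $\Delta$ can behave nonmonotonically. A concrete first problem is to find the least maximum degree of a bipartite graph whose proper $3$-colorings have one Gibbs measure and whose proper $4$-colorings have several. One can also ask for an exact counterpart of Theorem~\ref{thm:main} for periodic lattices. There are only countably many of these, so the answer must be different, and we do not know whether one periodic lattice can have infinitely many transitions.

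Our constructions also rely on having vertices with very different roles and degrees. They say nothing about vertex-transitive bipartite graphs such as $\Z^d$. Nor do they produce plane quadrangulations, the class studied in \cite{KSS}, since series composition creates long faces. Either class might still satisfy a monotonicity theorem. By Theorem~\ref{thm:periodic}, a proof would have to use the symmetry or the face structure in an essential way.

\end{document}
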